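\documentclass[prd,aps,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\hat\Gamma}

\begin{document}

\title{Weak Decays of Doubly Heavy Baryons: The Allowed Widths at Any Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flavor symmetry is known to give linear relations among the multi-body widths of doubly heavy baryons. We determine the whole region of widths that SU(3) allows for sets of decays into any number of charged pions and kaons, with arbitrary resonant structure. For nonleptonic decays of doubly charmed into singly charmed baryons, SU(3) is shown to impose nothing beyond U-spin. When at most three U-spins are coupled, we give every boundary inequality in closed form; in the other cases the same inequalities constrain sums of channels. The sets containing the discovery modes of the $\Xi_{cc}^{++}$ and $\Xi_{cc}^+$ are solved explicitly. These constraints are free of first-order SU(3) breaking when applied to conjugate pairs of channels. We also find the allowed region for semileptonic decays into an anti-triplet baryon, summed over charged and neutral mesons.
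\end{abstract}

\maketitle

\section{Introduction}

Doubly heavy baryons combine a compact heavy pair with one light quark, and they are now accessible to experiment. LHCb discovered the $\Xi_{cc}^{++}$ in $\Lambda_c^+K^-\pi^+\pi^+$~\cite{LHCb17}. In 2026 it observed the $\Xi_{cc}^+$ in $\Lambda_c^+K^-\pi^+$~\cite{LHCb26a} and the $\Omega_{cc}^+$~\cite{LHCb26b}. Multi-body decays with charged mesons are central to this program. They cannot yet be calculated from QCD, so flavor symmetry is the main model-independent tool.

Two-body decays were treated with SU(3) in Refs.~\cite{Egolf,WXX}. Shi, Wang, Xing and Xu~\cite{Shi} extended the analysis to final states with one more light meson and derived many equalities between widths. They restricted it to non-resonant contributions and to exact SU(3). Analyses of this kind have recently been automated~\cite{Zhang}.

Symmetry breaking is best understood for U-spin. Amplitude sum rules are known to all orders~\cite{GGS}. For widths, Gavrilova, Grossman, Papiri and Schacht~\cite{Master} showed that a relation symmetric under $d\leftrightarrow s$ has no first-order correction, and they found a master sum rule valid for all hadronic charm decays. Wen and Wang~\cite{Wen} gave rules of the same accuracy for two-body decays of charmed and doubly charmed baryons.

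These results are all equalities, and most sets of positive widths that satisfy them may still be unattainable by any symmetric amplitude. The purpose of this work is to find the remaining conditions and to prove that there are no others. Sorting identical mesons by their permutation symmetry is the idea behind the classic isospin bounds on multi-pion states~\cite{Pais,PR}. We combine it with an orthogonality relation from the theory of vector-valued polynomials~\cite{Koorn,KPR}. To our knowledge, the resulting inequalities and their completeness under SU(3) are new.

Section~\ref{sec:mult} fixes the multiplets, and Sec.~\ref{sec:gen} derives the general results. Semileptonic decays are treated in Sec.~\ref{sec:sl}. Nonleptonic decays of the $cc$, $bb$ and $bc$ baryons follow in Secs.~\ref{sec:cc}, \ref{sec:bb} and~\ref{sec:bc}. We then conclude. Two appendices complete the proofs.

\section{Particle Multiplets}
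\label{sec:mult}

An SU(3) multiplet splits into U-spin multiplets of fixed electric charge. We give $d$ the weight $+\frac12$ and $s$ the weight $-\frac12$, and list states in order of decreasing weight. The charmed baryons form
\begin{align}
U=0:&\quad \Xi_{cc}^{++},\quad \Xi_c^0,\quad \Sigma_c^{++},\nonumber\\
U=\tfrac12:&\quad (\Xi_{cc}^+,\Omega_{cc}^+),\quad(\Lambda_c^+,\Xi_c^+),\quad(\Sigma_c^+,\Xi_c^{\prime+}),\\
U=1:&\quad (\Sigma_c^0,\Xi_c^{\prime0},\Omega_c^0).\nonumber
\end{align}
The bottom baryons are analogous. The charged light mesons form two doublets,
\begin{equation}
h^+=(K^+,\pi^+),\qquad h^-=(\pi^-,K^-).
\end{equation}

The operators for $b\to c\ell\bar\nu$ and $b\to u\ell\bar\nu$ are singlets. Those for $c\to d/s\,\bar\ell\nu$, $b\to c\bar c\,d/s$, $b\to c\bar u\,d/s$ and $b\to u\bar c\,d/s$ are doublets. Nonleptonic charm decay is induced by a triplet. Its components are the Cabibbo-favored (CF), singly suppressed (SCS) and doubly suppressed operators. We keep one CKM structure for each final state. Thus we drop the terms proportional to $V_{ub}$ in charm decay and in $b\to c\bar c\,d/s$, and we do not treat charmless $b$ decays.

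The reduced width $\G$ is the width divided by its squared CKM factor. For SCS decays the divisor is $2|V_{cs}V_{us}|^2$, because the normalized operator contains $(s\bar s-d\bar d)/\sqrt2$.

We call the weak operator, the initial baryon, the final baryon and any heavy meson the \emph{tags}. A \emph{family} consists of all channels with a given U-spin multiplet for each tag, $n_+$ mesons $h^+$, and $n_-$ mesons $h^-$. We exclude the neutral octet baryons, where $\Lambda$ and $\Sigma^0$ mix two U-spins. We assume at least three final particles.

The weights of the initial baryon and of the flavor created by the operator are counted with reversed sign. The weights in every channel then add up to zero, and the CF operator has weight $+1$. A channel is labeled by the tag weights $\alpha$ and the total meson weights
\begin{equation}
m_+=N_{K^+}-n_+/2,\qquad m_-=n_-/2-N_{K^-}.
\end{equation}
Its \emph{conjugate}, obtained by $d\leftrightarrow s$, has all weights reversed.

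\section{Allowed Widths at Any Multiplicity}
\label{sec:gen}

We call a set of widths \emph{allowed} if it comes from a Lorentz-covariant, Bose-symmetric and SU(3)-invariant amplitude. The momentum dependence is arbitrary, so resonances and their interference are included. No further dynamical condition is imposed.

\subsection{The allowed region}

Let $P$ be the tensor product of the tag multiplets, and let $V_j$ be the multiplet of spin $j$. For $j_\pm=n_\pm/2,\,n_\pm/2-1,\dots$, let $I_{j_+j_-}$ be the space of U-spin invariants in $P\otimes V_{j_+}\otimes V_{j_-}$.

\medskip\noindent\textbf{Theorem 1.} \emph{The allowed widths of a family have the form}
\begin{equation}
\G(\alpha,m_+,m_-)=\sum_{j_+,j_-}\langle\alpha\,m_+m_-|\,\rho_{j_+j_-}\,|\alpha\,m_+m_-\rangle ,
\label{eq:cone}
\end{equation}
\emph{with each $\rho_{j_+j_-}$ a positive semidefinite operator supported on $I_{j_+j_-}$. Conversely, if some tag contains a $u$ quark or antiquark, every choice of these operators is allowed. For nonleptonic decays of a doubly charmed baryon into a singly charmed baryon and charged mesons, the choices for different families are independent.}

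\medskip\noindent\emph{Proof.} At fixed momenta and spins $z$, the CKM-free amplitudes form a U-spin invariant vector $A(z)$ in $P\otimes(\mathbb C^2)^{\otimes n_+}\otimes(\mathbb C^2)^{\otimes n_-}$. Let $\Pi$ project on the weights $(\alpha,m_+,m_-)$. Then
\begin{equation}
\G(\alpha,m_+,m_-)=\frac1{n_+!\,n_-!}\int dz\,\|\Pi A(z)\|^2 .
\end{equation}
The binomial number of orderings selected by $\Pi$ turns $1/n_\pm!$ into the usual factors for identical particles. Now decompose each $(\mathbb C^2)^{\otimes n_\pm}$ into spin multiplets. The projector $\Pi$ does not mix different copies of $V_{j_+}\otimes V_{j_-}$. Integrating $|A\rangle\langle A|$ in each copy and summing over copies gives Eq.~\eqref{eq:cone}.

For the converse, write the operators $\rho_{j_+j_-}$ as sums of terms $|\psi_r\rangle\langle\psi_r|$. Embed each $\psi_r$ in one copy of $V_{j_+}\otimes V_{j_-}$, with the positive mesons in the first $n_+$ slots. Appendix~\ref{app:ext} shows that $\psi_r$ is the restriction of an SU(3) invariant $\Psi_r$ that vanishes, within the family, for every other ordering of the meson charges.

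Choose smooth functions $\phi_r$ of the final-state energies, with disjoint supports inside the region where the meson energies obey $E_1<\dots<E_n$. Multiply them by a fixed spin structure and normalize them. Take the amplitude $\sum_r\phi_r\Psi_r$ in this region and extend it by Bose symmetry. Its widths are $\sum_r\|\Pi\psi_r\|^2$, as required. Independence of the families is also shown in Appendix~\ref{app:ext}. \hfill$\square$

\medskip
The condition on the $u$ quark holds for all nonleptonic charm decays and for all decays of $\Xi_{cc}^{++}$, $\Xi_{bc}^+$ and $\Xi_{bb}^0$. Each irreducible component of $P$ contributes at most one vector to $I_{j_+j_-}$, so the size of the matrices does not grow with the multiplicity. For a final anti-triplet charmed baryon they are at most $4\times4$.

A momentum-independent amplitude, as used in Ref.~\cite{Shi}, is symmetric in the like-charged mesons. It populates only the term $j_\pm=n_\pm/2$.

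\subsection{Inequalities in closed form}

We now eliminate the hadronic parameters. Choose a tag of spin $h\le1$ as a \emph{probe}. Divide the other tags and the two sets of mesons into groups $\mathcal A$ and $\mathcal B$. Let $\G(\mu,m)$ be the sum of the reduced widths with probe weight $\mu$ and total weight $m$ in $\mathcal A$; it is zero if there is no such channel.

Suppose that at most three of the tags and meson sets carry U-spin. We can then make one of them the probe and put one in each group, so that \emph{each $\G(\mu,m)$ is a single exclusive width}.

For spins $j,j'$ that can couple with $h$ to zero, define
\begin{align}
t_{jj'}(\mu,m)&=\frac{\langle j\,m;h\,\mu|j',m+\mu\rangle^2}{2j'+1},\\
w_{jj'}&=(2j+1)(2j'+1)\sum_{\mu,m}t_{jj'}(\mu,m)\,(L\G)(\mu,m),
\label{eq:w}
\end{align}
where $(Lf)(m)=f(m)-\frac12f(m+1)-\frac12f(m-1)$. Call the pair $(j,j')$ \emph{available} if $\mathcal A$ contains spin $j$ and $\mathcal B$ contains spin $j'$.

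\medskip\noindent\textbf{Theorem 2.} \emph{An allowed array $\G(\mu,m)$ satisfies}
\begin{enumerate}
\item[(i)] $\G(\mu,m)=\G(-\mu,-m)$;
\item[(ii)] $\sum_m\G(1,m)=\sum_m\G(0,m)$, \emph{if} $h=1$;
\item[(iii)] $w_{jj'}\ge0$ \emph{for available pairs, and} $w_{jj'}=0$ \emph{for all others.}
\end{enumerate}
\emph{If some tag contains a $u$ quark or antiquark, these conditions are also sufficient, and none of the inequalities is redundant. The number $w_{jj'}$ is the part of the summed reduced width in which the two groups have U-spins $j$ and $j'$.}

\medskip
Conditions (i) and (ii) are known; when the probe is the charm operator, (ii) is the master sum rule of Ref.~\cite{Master}. Condition (iii) completes them.

\medskip\noindent\emph{Proof.} The space $V_h\otimes V_j\otimes V_{j'}$ has one invariant vector, whose squared components are $t_{jj'}(\mu,m)$. By Theorem 1, the allowed arrays are therefore the nonnegative combinations of the $t_{jj'}$ over available pairs. Each $t_{jj'}$ satisfies (i) and (ii), and its entries sum to one.

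The coefficients can be extracted with the identity
\begin{equation}
\sum_{\mu,m}t_{jj'}(\mu,m)\,(Lt_{ll'})(\mu,m)=\frac{\delta_{jl}\delta_{j'l'}}{(2j+1)(2j'+1)} .
\label{eq:orth}
\end{equation}
This is the orthogonality of spherical functions on $SU(2)\times SU(2)$~\cite{Koorn}, and we recall its proof. Let $\Pi_{j'}$ project $V_h\otimes V_j$ on spin $j'$. Define a matrix on $V_h$ by
\begin{equation}
\Phi_{jj'}(g)=\frac{{\rm tr}_{V_j}\big[\Pi_{j'}\,(1\otimes D^j(g))\big]}{2j'+1}.
\end{equation}
Schur orthogonality of the $D^j$ gives the right side of Eq.~\eqref{eq:orth} as the value of $\int dg\,{\rm tr}[\Phi_{jj'}\Phi_{ll'}^\dagger]$.

The integrand is a class function, since $\Pi_{j'}$ is invariant. We may thus set $g=e^{i\theta U_3}$ and use the Weyl measure $(1-\cos\theta)\,d\theta/4\pi$ on $[0,4\pi)$. For such $g$ the matrix $\Phi_{jj'}$ is diagonal, with entries $\sum_mt_{jj'}(\mu,m)e^{im\theta}$. Multiplication by $1-\cos\theta$ acts as $L$ on the Fourier coefficients. This gives the left side of Eq.~\eqref{eq:orth}.

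It remains to show that the $t_{jj'}$ span all solutions of (i) and (ii). For arrays supported on $|m|\le J$, the solution space has dimension
\begin{equation}
\lfloor J\rfloor+1\quad(h=0),\qquad 2J+1\quad(h=\tfrac12),\qquad 2J+1+\lfloor J\rfloor\quad(h=1).
\label{eq:count}
\end{equation}
The number of pairs with $j=J,J-1,\dots$ is $\sum_j\min(2h+1,2j+1)$, which equals Eq.~\eqref{eq:count} in each case. The $t_{jj'}$ are independent by Eq.~\eqref{eq:orth}, so they form a basis. The $w_{jj'}$ are the coordinates in this basis, and the theorem follows. \hfill$\square$

\medskip
The sums in Eq.~\eqref{eq:w} are evaluated in Appendix~\ref{app:w}. For $h=0$ one finds the familiar subtraction of neighboring weights,
\begin{equation}
w_{jj}=(2j+1)\,[\G(0,j)-\G(0,j+1)].
\label{eq:h0}
\end{equation}
For $h=\frac12$, with $f_m=\G(\frac12,m)$,
\begin{align}
w_{j,j+1/2}&=(2j+2)f_j-(2j+1)f_{j+1}-f_{-j-1},\nonumber\\
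w_{j,j-1/2}&=(2j+1)f_{-j}-2jf_{-j-1}-f_j\qquad(j\ge\tfrac12).
\label{eq:half}
\end{align}
For $h=1$, put $C_m=\G(1,m)$, $S_m=2\G(0,m)$ and $\Delta_j=\sum_{|m|\le j}(2C_m-S_m)$. Then
\begin{align}
(2j+2)\,w_{j,j+1}&=(2j+2)\big[(2j+3)C_j-(2j+1)C_{j+1}\big]-2C_{-j-1}-(2j+1)S_{j+1}-\Delta_j,\nonumber\\
\frac{2j(j+1)}{2j+1}\,w_{jj}&=(j+1)^2S_j-j^2S_{j+1}-(2j+2)C_j-2jC_{-j-1}+\Delta_j\qquad(j\ge\tfrac12),\nonumber\\
2j\,w_{j,j-1}&=2j\big[(2j+1)C_{-j}-(2j-1)C_{-j-1}\big]+2C_j-(2j+1)S_j-\Delta_j\qquad(j\ge1).
\label{eq:one}
\end{align}
The master sum rule states only that $\Delta_j$ vanishes for large $j$. Equation~\eqref{eq:one} constrains each of its partial sums.

One case will recur. Let the operator be a doublet, let the other tags be singlets, and let the mesons have total charge $\pm1$. Define
\begin{equation}
F_k=\G\big[\,\pi^\pm(K^+K^-)^k(\pi^+\pi^-)^{N-k}\,\big],\qquad F_{-1}=F_{N+1}=0 .
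\label{eq:F}
\end{equation}
These channels and their conjugates make up the family. Take for $\mathcal A$ the $N$ mesons of the minority charge, so that $F_k=f_{N/2-k}$. All pairs with $j\le N/2$ are available. The allowed region is therefore given by exactly one inequality for each $k$:
\begin{align}
(N-2k+2)F_k&\ge(N-2k+1)F_{k-1}+F_{N+1-k},&&0\le k\le N/2,\nonumber\\
(2k-N+1)F_k&\ge(2k-N)F_{k+1}+F_{N-k},&&N/2<k\le N.
\label{eq:Fineq}
\end{align}
A momentum-independent amplitude gives $F_k\propto N+1-k$ and saturates all of these except $F_0\ge0$. Only the pair $j=N/2$, $j'=j+\frac12$ contributes to $F_0$. This yields the sharp bound
\begin{equation}
F_k\ge\Big(1-\frac k{N+1}\Big)F_0 .
\label{eq:Fbound}
\end{equation}

\subsection{SU(3) breaking}
\label{sec:break}

The necessary conditions above use only U-spin, so they are unaffected by $m_u$ and by electromagnetism. The remaining breaking is $\epsilon=m_s-m_d$. We assume that the widths are twice differentiable in $\epsilon$ at fixed $m_s+m_d$, and follow the argument of Ref.~\cite{Master}.

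Exchanging the names $d$ and $s$ shows that a channel $a$ and its conjugate $\bar a$ obey $\G(\bar a;\epsilon)=\G(a;-\epsilon)$, phase space included. Hence
\begin{equation}
\tfrac12\big[\G(a)+\G(\bar a)\big]=\G_0(a)+O(\epsilon^2),\qquad
\sqrt{\G(a)\G(\bar a)}=\G_0(a)+O(\epsilon^2),
\label{eq:means}
\end{equation}
where $\G_0$ is the value at $\epsilon=0$. The second relation follows by expansion if $\G_0>0$. If $\G_0=0$, it follows from the first, since the geometric mean cannot exceed the arithmetic one. \emph{Either mean therefore lies within $O(\epsilon^2)$ of the allowed region.}

Products of conjugate rates have been used for two-body decays~\cite{Gronau,Wen}, and here they have a further advantage. Suppose that every hadron in the family is a singlet or a doublet. Multiply each width by an arbitrary factor $z_H$ for each hadron $H$ in the channel. The product for $a$ and $\bar a$ contains both members of every doublet equally often, so it is rescaled by a constant common to the family. The CKM factors of each conjugate pair also have a common product.

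The factors $z_H$ may include production rates, lifetimes, daughter branching fractions and a suppression for each kaon. All of these cancel exactly from our homogeneous constraints. One can thus use $\sqrt{Y(a)Y(\bar a)}$ directly for $F_k$, $C_m$ or $S_m$, where $Y$ is the efficiency-corrected yield. In an array that sums several channels, the mean is taken channel by channel.

Equation~\eqref{eq:means} does not bound the second-order coefficient. The expansion fails when a channel or its conjugate is closed or near threshold. This limits its use for charm decays with several kaons; $b$ decays have much more phase space.

\section{Semi-Leptonic Decays}
\label{sec:sl}

\subsection{Decays with charged mesons}

For $\Xi_{cc}^{++}\to\Xi_c^0\ell^+\nu$ and $\Xi_{cc}^{++}\to\Sigma_c^{++}\ell^+\nu$ with any number of charged mesons, Eq.~\eqref{eq:Fineq} is the complete answer.

The operator for $b\to c\ell\bar\nu$ is a singlet. Let $\Gamma_k$ be the width of $\Xi_{bb}^0\to\Xi_{bc}^+(K^+K^-)^k(\pi^+\pi^-)^{N-k}\ell^-\bar\nu$. By Eq.~\eqref{eq:h0}, the allowed region is
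\begin{equation}
\Gamma_k=\Gamma_{N-k},\qquad 0\le\Gamma_0\le\Gamma_1\le\dots\le\Gamma_{\lfloor N/2\rfloor}.
\end{equation}
The same holds for $\Xi_{bc}^+\to\Xi_{cc}^{++}$ transitions.

\subsection{Decays summed over charged and neutral mesons}

Positivity also determines a region for which the full SU(3) is needed. Let $X$ be a state of $n$ octet mesons, summed over all flavors. Consider the five $c\to s\bar\ell\nu$ widths
\begin{gather}
W_0:\ \Omega_{cc}^+\to\Lambda_c^+X,\qquad W_1:\ \Xi_{cc}^{++}\to\Lambda_c^+X,\qquad W_2:\ \Xi_{cc}^{++}\to\Xi_c^0X,\nonumber\\
W_3:\ \Omega_{cc}^+\to\Xi_c^+X,\qquad W_4:\ \Xi_{cc}^{++}\to\Xi_c^+X,
\end{gather}
with the leptons understood. Every other such reduced width into an anti-triplet equals one of these, by a permutation of $u,d,s$.

\medskip\noindent\textbf{Theorem 3.} \emph{For each $n\ge2$, these widths are allowed if and only if}
\begin{equation}
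W_0\ge0,\qquad 6W_4+W_0\ge2(W_1+W_2+W_3),
\label{eq:semi}
\end{equation}
\emph{and $\sqrt{W_a-W_0/3}$, $a=1,2,3$, are real and form a possibly degenerate triangle.}

\medskip\noindent\emph{Proof.} Label a channel by the spectator flavor, the flavor produced by the current, and the flavor missing from the anti-triplet. The five channels are $sss$, $uss$, $usu$, $ssd$ and $usd$. Their widths are diagonal elements of an invariant positive operator on $\mathbf3\otimes\mathbf3\otimes\mathbf3$. As for three-party Werner states~\cite{EW}, this operator is
\begin{equation}
\alpha\,\Pi_{10}+\beta\,\Pi_1+1_8\otimes R,
\end{equation}
where $\alpha,\beta\ge0$, and $R$ is a positive $2\times2$ matrix on the mixed representation of $S_3$.

A state with three equal flavors is symmetric, so $W_0=\alpha$. The three orderings of a state with two equal flavors each have symmetric weight $1/3$. Their mixed parts $e_a$ satisfy $\sum_ae_a=0$ and $\sum_a|e_a\rangle\langle e_a|=1$. Thus $W_a=\alpha/3+\langle e_a|R|e_a\rangle$, and positivity of $R$ gives exactly the triangle condition.

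The orderings of three distinct flavors carry the regular representation of $S_3$, so $W_4=(\alpha+\beta)/6+{\rm tr}R/3$. Since ${\rm tr}R=W_1+W_2+W_3-\alpha$, the second condition in Eq.~\eqref{eq:semi} is $\beta\ge0$. For $n\ge2$ the mesons contain $\mathbf1$, $\mathbf8$ and $\mathbf{10}$. Every $\alpha,\beta,R$ is then realized with disjoint supports, as in Theorem 1. \hfill$\square$

\medskip
For one meson $\alpha=\beta=0$, so $W_0=0$ and $3W_4=W_1+W_2+W_3$. This agrees with the amplitudes tabulated in Ref.~\cite{Shi}. Unlike the charged-meson results, Theorem 3 receives first-order SU(3) corrections.

\section{Non-Leptonic $\Xi_{cc}$ and $\Omega_{cc}$ Decays}
\label{sec:cc}

For $\Xi_{cc}^{++}\to\Xi_c^0$ or $\Sigma_c^{++}$ plus charged mesons, take the operator as probe and the negative mesons as $\mathcal A$. Then $C_m$ and $S_m$ are exclusive CF and SCS widths, and Eq.~\eqref{eq:one} gives the whole region at every multiplicity. In the other families it constrains sums of channels. The following families can also be solved channel by channel.

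\subsection{Decays into a neutral sextet baryon and two mesons}

In $\Xi_{cc}^{++}\to(\Sigma_c^0,\Xi_c^{\prime0},\Omega_c^0)h^+h^+$, take the baryon as $\mathcal A$. The available pairs are $(1,1)$ and $(1,0)$. They give $(C_0,C_{-1},S_0,S_1)=(\frac16,\frac16,0,\frac13)$ and $(0,\frac13,\frac23,0)$, respectively. It follows that
\begin{equation}
\Gamma(\Omega_c^0\pi^+K^+)-\Gamma(\Xi_c^{\prime0}\pi^+\pi^+)=\frac{\Gamma(\Xi_c^{\prime0}\pi^+K^+)}{2\tan^2\theta_C}\ge0 .
\end{equation}
In Ref.~\cite{Shi} the two widths on the left are equal. That equality holds on the boundary of the allowed region, and the SCS mode measures the departure from it.

\subsection{The family of $\Xi_{cc}^+\to\Lambda_c^+K^-\pi^+$}

This family has four doublets: the initial baryon, the final baryon, $h^+$ and $h^-$. They are coupled to spin 1. In a CF channel exactly one doublet has weight $+\frac12$. Call the amplitude $a_i$ if it is the $i$th, and regard $a_i$ as a vector in the Hilbert space of functions on phase space.

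The lowering operator annihilates this state, so $a_1+a_2+a_3+a_4=0$. The raising operator gives the SCS amplitudes $a_i+a_k$. Denote the widths, divided by $|V_{cs}V_{ud}|^2$ or $|V_{cs}V_{us}|^2$, by $x_i=\|a_i\|^2$ and $y_k=\|a_1+a_k\|^2$:
\begin{center}
\begin{tabular}{cl@{\qquad}cl}
\hline\hline
$x_1$&$\Omega_{cc}^+\to\Xi_c^+K^-\pi^+$&&\\
$x_2$&$\Xi_{cc}^+\to\Lambda_c^+K^-\pi^+$&$y_2$&$\Xi_{cc}^+\to\Xi_c^+K^+\pi^-$\\
$x_3$&$\Xi_{cc}^+\to\Xi_c^+K^+K^-$&$y_3$&$\Xi_{cc}^+\to\Lambda_c^+\pi^+\pi^-$\\
$x_4$&$\Xi_{cc}^+\to\Xi_c^+\pi^+\pi^-$&$y_4$&$\Xi_{cc}^+\to\Lambda_c^+K^+K^-$\\
\hline\hline
\end{tabular}
\end{center}
The other seven channels are the conjugates. The allowed region is given by the master sum rule $\sum x_i=\sum y_k$ and
\begin{equation}
\begin{pmatrix}
2y_2&x_1+x_4-x_2-x_3&x_1+x_3-x_2-x_4\\
x_1+x_4-x_2-x_3&2y_3&x_1+x_2-x_3-x_4\\
x_1+x_3-x_2-x_4&x_1+x_2-x_3-x_4&2y_4
\end{pmatrix}\succeq0 .
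\label{eq:tetra}
\end{equation}
Indeed, the matrix is twice the real Gram matrix of the three vectors $u_k=a_1+a_k$. For example, $u_2+u_3=a_1-a_4$ and $u_2-u_3=a_2-a_3$ give the first off-diagonal entry. Conversely, any three vectors $u_k$ determine $a_1=\frac12\sum u_k$ and $a_k=u_k-a_1$, and Theorem 1 realizes them.

All fourteen channels are kinematically open. With the geometric means of Sec.~\ref{sec:break}, Eq.~\eqref{eq:tetra} can be tested without knowing the $\Xi_{cc}^+$ or $\Omega_{cc}^+$ lifetimes or production rates.

\subsection{The family of $\Xi_{cc}^{++}\to\Lambda_c^+K^-\pi^+\pi^+$}

Here the four doublets are the final baryon, $h^-$, and the two $h^+$ ordered by energy. The same construction gives
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\hline\hline
$X_1=\|a_1\|^2$&$\Lambda_c^+K^-\pi^+\pi^+$&$Y_1=\|a_1+a_2\|^2$&$\Lambda_c^+\pi^-\pi^+\pi^+$\\
$X_2=\|a_2\|^2$&$\Xi_c^+\pi^-\pi^+\pi^+$&$Y_2=\|a_1+a_3\|^2+\|a_1+a_4\|^2$&$\Lambda_c^+K^-K^+\pi^+$\\
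$X_3=\|a_3\|^2+\|a_4\|^2$&$\Xi_c^+K^-K^+\pi^+$&&\\
\hline\hline
\end{tabular}
\end{center}
The vectors $a_1$, $a_2$ and $a_3-a_4$ are free, and $2X_3-Y_1=\|a_3-a_4\|^2$. The region is therefore exactly
\begin{equation}
X_1+X_2+X_3=Y_1+Y_2,\qquad Y_1\le2X_3,\qquad
\big|\sqrt{X_1}-\sqrt{X_2}\big|\le\sqrt{Y_1}\le\sqrt{X_1}+\sqrt{X_2}.
\end{equation}
At the physical masses the three-kaon channels of this family are closed, so large corrections should be expected.

The last statement of Theorem 1 adds a negative result. In these charged-meson channels, SU(3) gives no relation or inequality between the widths of the $\Xi_{cc}^{++}$ and those of the $\Xi_{cc}^+$ or $\Omega_{cc}^+$.

\section{Non-Leptonic $\Xi_{bb}$ and $\Omega_{bb}$ Decays}
\label{sec:bb}

Equations~\eqref{eq:Fineq} and~\eqref{eq:Fbound} apply to $\Xi_{bb}^0\to\Xi_{bc}^+$ plus charged mesons, induced by $b\to c\bar u\,d/s$. They also apply to $\Xi_{bb}^0\to\Sigma_b^+J/\psi$ plus charged mesons, induced by $b\to c\bar c\,d/s$. Besides $F_0\ge0$, the complete conditions for three, five and seven mesons are
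\begin{align}
N=1:&\quad 2F_1\ge F_0,\nonumber\\
N=2:&\quad 2F_1\ge F_0+F_2,\qquad 3F_2\ge F_0,\label{eq:low}\\
N=3:&\quad 3F_1\ge2F_0+F_3,\qquad 2F_2\ge F_1+F_3,\qquad 4F_3\ge F_0 .\nonumber
\end{align}

For $(\Xi_{bb}^-,\Omega_{bb}^-)\to\Xi_{bc}^+h^-h^-$, take the initial doublet as $\mathcal A$. Equation~\eqref{eq:half} with $j=\frac12$ gives
\begin{equation}
\Gamma(\Omega_{bb}^-\to\Xi_{bc}^+\pi^-K^-)\ge\tfrac12\,\Gamma(\Xi_{bb}^-\to\Xi_{bc}^+\pi^-\pi^-).
\end{equation}
Reference~\cite{Shi} has an equality here. With resonances included, this inequality is the strongest statement that SU(3) permits.

\section{Non-Leptonic $\Xi_{bc}$ and $\Omega_{bc}$ Decays}
\label{sec:bc}

The results depend only on the light flavors, so they carry over when the spectator heavy quark is changed. In particular, Eq.~\eqref{eq:low} holds for $\Xi_{bc}^+\to\Xi_{cc}^{++}$ plus three, five or seven charged mesons.

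There are no data on these decays, but $B_c^+\to J/\psi\,h^+h^+h^-$ has the same U-spin structure with $N=1$. LHCb has measured the following ratios of branching fractions~\cite{LHCbBc}, where we list only the light mesons:
\begin{equation}
\frac{KK\pi}{\pi\pi\pi}=0.185\pm0.013,\qquad
\frac{K\pi\pi}{KK\pi}=0.35\pm0.06,\qquad
\frac{KKK}{KK\pi}=0.070\pm0.018 .
\end{equation}
The first ratio alone is far below the bound $1/2$, which shows that the breaking is large. The geometric means give
\begin{equation}
\frac{F_1}{F_0}=\sqrt{\frac{0.185\times0.35}{0.070}}=0.96\pm0.15 ,
\end{equation}
inside the allowed region. The errors are statistical, with correlations neglected.

A momentum-independent amplitude would give $F_1/F_0=1/2$. By Eq.~\eqref{eq:half}, the fraction of the width in which the two positive mesons form a U-spin singlet is
\begin{equation}
\frac{2F_1-F_0}{2(F_0+F_1)}=0.24\pm0.06,
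\end{equation}
up to $O(\epsilon^2)$. This fraction is obtained without an amplitude analysis.

\section{Conclusions}

We have determined the widths that flavor SU(3) allows in families of doubly heavy baryon decays with any number of charged pions and kaons. The amplitudes may have arbitrary momentum dependence. The region is given exactly by Eq.~\eqref{eq:cone} whenever a tag contains a $u$ quark or antiquark. When at most three U-spins are coupled, its boundary is the explicit list in Eqs.~\eqref{eq:h0}--\eqref{eq:one}. These inequalities complete the linear sum rules of Ref.~\cite{Master} and hold to the same order in symmetry breaking. They also show what replaces non-resonant equalities of Ref.~\cite{Shi} when resonances are present.

Some questions remain open. Neutral mesons have been included only in the summed widths of Theorem 3. With four or more coupled U-spins, we have eliminated the matrices in Eq.~\eqref{eq:cone} only for the two discovery families and for sums of channels. The size of the second-order corrections must come from data or from a dynamical calculation.

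\appendix

\section{Extension of U-Spin Invariants to SU(3)}
\label{app:ext}

Fix a family and an ordering of the meson charges. We show that every U-spin invariant is the restriction of an SU(3) invariant that vanishes for the other orderings.

Each light-flavor index is a \emph{source} or a \emph{sink}. The sources are the initial light quark, the quarks created by the operator, and the antiquarks in final mesons. The sinks are the quarks in final hadrons and any antiquark created by the operator. Contracting each source with a sink gives an SU(3) invariant. The two quark indices of a nonleptonic operator can be contracted separately, since both its symmetric and antisymmetric parts are present.

Say that an index has type $u$ or type $D$, where $D$ stands for $d$ or $s$. Within a family, every source that belongs to a tag has a fixed type. For the final baryon, choose an arrangement of index types on which its multiplet has a nonzero projection. This projection is injective, because the multiplet is irreducible.

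Flavor conservation gives equal numbers of sources and sinks of each type. By complete reducibility and the first fundamental theorem of invariant theory~\cite{Weyl}, the U-spin invariants are spanned by pairings of the $D$ sources with the $D$ sinks. It suffices to extend one such pairing.

Pair the $u$ sources with the $u$ sinks in any way. Follow the flavor through each light meson, from its quark to its antiquark. The contraction then consists of open lines, each starting at a tag, and closed loops of mesons. Every loop contains a $u$ link, since a charged meson has one index of each type. Some open line also contains a $u$ link, since a tag has a $u$ index. Exchanging the sinks of these two links merges the loop into the line and leaves the $D$ pairing unchanged. Repeating this removes all loops.

Now evaluate the SU(3) contraction on the family, with any ordering of charges. Each line starts with a known type. A charged meson entered by type $u$ must be positive and is left by type $D$. One entered by type $D$ must be negative and is left by type $u$. The lines therefore fix every meson charge and the type of every final index. Only the chosen ordering survives. There each $u$ link contributes a factor 1, and the contraction equals the given $D$ pairing. This proves the claim.

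Finally, consider nonleptonic decays into a singly charmed baryon. The final index types determine its U-spin multiplet within the anti-triplet or sextet. For a given initial multiplet, each contraction thus contributes to just one family.

For an initial $\Xi_{cc}^{++}$ we can do more. The antiquark index of the operator must be paired with a positive meson, since pairing it with the operator's own quark gives zero by tracelessness. Join the spectator $u$ to that same meson, and merge all loops into the line that starts at the operator's $u$ quark. The resulting invariant vanishes for a $d$ or $s$ spectator. One can therefore first prescribe the $\Xi_{cc}^+$ and $\Omega_{cc}^+$ amplitudes, and then adjust all the $\Xi_{cc}^{++}$ amplitudes without changing them. This proves the independence stated in Theorem 1.

\section{Evaluation of the Inequalities}
\label{app:w}

Write $c_\mu(m)=\langle j\,m;h\,\mu|j',m+\mu\rangle^2$. The operator $L$ is symmetric, so
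\begin{equation}
w_{jj'}=(2j+1)\sum_{\mu,m}\G(\mu,m)\,(Lc_\mu)(m).
\end{equation}
By condition (i), the terms $\mu$ and $-\mu$ are equal.

For $h\le1$, each $c_\mu$ equals a polynomial $Q(m)=am^2+bm+c$ for $|m|\le j$ and vanishes elsewhere. Summing the interior and boundary terms gives, for any $f$,
\begin{equation}
\sum_mf_m(Lc_\mu)(m)=-a\sum_{|m|\le j}f_m+\tfrac12\big[Q(j+1)f_j-Q(j)f_{j+1}+Q(-j-1)f_{-j}-Q(-j)f_{-j-1}\big].
\label{eq:parts}
\end{equation}
For $h=0$, $Q=1$. For $h=\frac12$, $(2j+1)c_{1/2}$ equals $j+m+1$ if $j'=j+\frac12$, and $j-m$ if $j'=j-\frac12$. For $h=1$ the standard coefficients are
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$j'$&$Kc_1(m)$&$Kc_0(m)$&$K$\\
\hline
$j+1$&$(j+m+1)(j+m+2)$&$2[(j+1)^2-m^2]$&$(2j+1)(2j+2)$\\
$j$&$(j+m+1)(j-m)$&$2m^2$&$2j(j+1)$\\
$j-1$&$(j-m)(j-m-1)$&$2(j^2-m^2)$&$2j(2j+1)$\\
\hline\hline
\end{tabular}
\end{center}
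Substituting these in Eq.~\eqref{eq:parts}, with $S_m=S_{-m}$, gives Eqs.~\eqref{eq:h0}--\eqref{eq:one}.

\end{document}
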